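\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Cor-Def}[The]{Corollary and Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\bf Degenerations of K\"ahler Manifolds and Rational Singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We prove that when compact K\"ahler manifolds degenerate, in a proper flat family over a disc, to a space $X_0$ with rational singularities, a resolution of $X_0$ carries a closed positive $(1,1)$-current of positive volume. No polarisation is assumed, and nothing is assumed about the canonical bundle or the Hodge numbers. It follows that $X_0$ is in Fujiki's class $\mathcal C$ if and only if this resolution has the bounded mass property. This reduces the K\"ahler analogue of Koll\'ar's conjecture on limits of Moishezon spaces to Boucksom's conjecture on a single manifold. The proof has two ingredients. One is a finite-dimensional model for the $(1,1)$-classes of all the fibres, in which masses are controlled by one linear form. The other is a superharmonic function on the punctured disc that prevents the K\"ahler classes from collapsing.}

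\section{Introduction}

We prove the following theorem. For a real $(1,1)$-form $\theta$ on an $n$-dimensional complex manifold, $\theta^n_+$ denotes the continuous top-degree form that equals $\theta^n$ where $\theta>0$ and vanishes elsewhere.

\begin{The}\label{main}
Let $f:\X\to B$ be a proper flat morphism of complex spaces onto a disc $B\subset\C$ about $0$, with connected fibres $X_t$ of dimension $n\geq 2$. Suppose that $X_t$ is a K\"ahler manifold for $t\in B^\star:=B\setminus\{0\}$ and that $X_0$ has rational singularities.

Then there are a resolution $D_0\to X_0$, a smooth closed real $(1,1)$-form $\theta$ on $D_0$ and a number $\epsilon_0>0$ such that:

(i) $\int_{D_0}(\theta+dd^c\varphi)^n_+\geq\epsilon_0$ for every smooth real function $\varphi$;

(ii) for every smooth volume form $\nu>0$ of total mass $\epsilon_0$, the Bott--Chern class of $\theta$ contains a closed positive current $T$ whose absolutely continuous part satisfies $T_{ac}^n\geq\nu$.
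\end{The}

A compact complex space is in {\it class $\mathcal C$} if it is bimeromorphic to a K\"ahler manifold. A compact Hermitian manifold $(X,\gamma)$ has the {\it bounded mass property} if the numbers $\int_X(\gamma+dd^c\varphi)^n$, for $\varphi$ smooth with $\gamma+dd^c\varphi>0$, are bounded above. This does not depend on $\gamma$, and it holds in class $\mathcal C$ [GL22].

Boucksom [Bou02] conjectured that a compact complex manifold is in class $\mathcal C$ as soon as it carries a closed positive $(1,1)$-current with $\int T^n_{ac}>0$. Boucksom, Guedj and Lu [BGL25] proved this for manifolds with the bounded mass property. Theorem \ref{main} therefore gives

\begin{Cor}\label{cor}
In the situation of Theorem \ref{main}, $X_0$ is in class $\mathcal C$ if and only if $D_0$ has the bounded mass property. Boucksom's conjecture implies that $X_0$ is always in class $\mathcal C$.
\end{Cor}

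We do not prove unconditionally that $X_0$ is in class $\mathcal C$. The bounded mass property can fail on other compact complex manifolds [XZ26], and we have not verified it for $D_0$. Theorem \ref{main} settles the part of the problem that involves the family.

The hypothesis on $X_0$ cannot be replaced by log canonical singularities. Looijenga [Loo81] obtains rational surfaces by smoothing a cusp that comes from contracting a cycle of curves on a hyperbolic Inoue surface. Surfaces have the bounded mass property, so this non-K\"ahler surface carries no current as in (ii).

\subsection{Earlier work}

The corresponding problem for smooth families of Moishezon manifolds is treated in [Pop13], [Bar15] and [Pop19], by bounding the volumes of divisors with respect to Gauduchon metrics. We measure positive currents in the same way. Koll\'ar [Kol22] conjectured that a limit of Moishezon spaces with rational singularities is still Moishezon.

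The question for smooth families of K\"ahler manifolds goes back to Demailly and P\u aun [DP04, \S5]; see also [Li24]. When $c_1=0$, Li [Li26] and Liu--Shen [LS26] proved that the smooth limit is in class $\mathcal C$. For general smooth families, [LS26, Lemma 1.3], which builds on work of Rao and Li, uses the torsion of $R^2f_*\Oc$ to bound the masses of positive currents in a {\it given} family of classes that is smooth across $t=0$. We use this torsion too.

However, K\"ahler classes in general have to move with $t$, and a priori the volume could tend to $0$ along every bounded family of them. In [LS26] this is avoided by means of the Beauville--Bogomolov decomposition, which requires $c_1=0$. To our knowledge, Theorem \ref{main} is not in the literature even for smooth $X_0$.

\subsection{The two constructions}

In \S\ref{model} we build a finite-dimensional real vector space $V$ of closed $2$-forms on a semistable model of $f$. For each $t\in B$, equations that are holomorphic in $t$ define a subspace $V_t\subset V$ of forms of type $(1,1)$ on the fibre over $t$. Because the singularities are rational, the pseudo-effective cone in $V_0$ contains no line. As a result, one linear form $m$, independent of $t$, controls the masses of all K\"ahler forms on the nearby fibres.

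In \S\ref{kahler} we minimise $m$, divided by a small power of the volume, over the K\"ahler classes that are numerically at least as positive as a fixed one. Griffiths transversality shows that the minimum, suitably normalised, is superharmonic in $t$. So it grows at most logarithmically on average. The numerical K\"ahler criterion of [DP04] then removes the logarithm, and we obtain the following statement (Theorem \ref{bounded} is more precise).

\begin{The}\label{ray}
In the situation of Theorem \ref{main}, after a finite base change, the local system $H=H^2(X_t,\R)$ is constant on $B^\star$. Moreover, there are $\vartheta\in\R$ and a continuous path $a:[0,\rho_0]\to H$ such that $a(\rho)$ is a K\"ahler class on $X_{\rho e^{i\vartheta}}$ for $\rho>0$, and $a(0)^n>0$.
\end{The}

Throughout, $dd^c=\frac{i}{\pi}\partial\bar\partial$, and $B$ is shrunk whenever necessary.

\section{A linear model for the $(1,1)$-classes of the fibres}\label{model}

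\subsection{Consequences of the rationality of the singularities}

By Elkik's theorem ([Elk78], [KM98, Theorem 5.42]), $\X$ has rational singularities, and so does every base change of $\X$ by $t\mapsto t^k$. In particular, $\X$ is normal and Cohen--Macaulay. Put
$$Z=\operatorname{Sing}X_0,\qquad U=X_0\setminus Z,\qquad \X^\circ=\X\setminus Z.$$
Then $f$ is a submersion on $\X^\circ$, and $Z$ has codimension at least $3$ in $\X$. We may assume that $\X$ retracts by deformation onto $X_0$.

\begin{Lem}\label{monodromy}
After a finite base change, the monodromy of $H^2(X_t,\R)$ is trivial and the restriction map $H^2(\X^\circ,\R)\to H^2(X_t,\R)$ is onto.
\end{Lem}

\begin{proof}
Let $\Psi$ be the complex of real nearby cycles and $\mathsf T$ its monodromy. Thus $H^k(X_t,\R)=H^k(X_0,\Psi)$, and on $U$ we have $\Psi=\R$ and $\mathsf T=1$. The complex $\Psi[n]$ is perverse [Dim04, \S5.2]. So its local cohomology along an analytic subset of codimension $c$ in $X_0$ vanishes in degrees below $c$.

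Take a stratification adapted to $f$, and let $S\subset Z$ be the union of the strata of dimension $n-2$. At a general point of a component of $S$, the map of local systems $\mathcal H^2_S\Psi\to\mathcal H^2\Psi|_S$ is the map $H^2_c(N)\to H^2(N)$, where $N$ is the Milnor fibre of $f$ on a general transversal slice. This slice is a smoothing of a rational surface singularity, so the intersection form of $N$ is negative definite [Ste83]. Hence the map is bijective and $\mathsf T$ has finite order on both sides. After a base change, $\mathsf T=1$ there.

Since $Z\setminus S$ has codimension at least $3$ in $X_0$, the composite
\begin{equation}\label{inj}
H^2_Z(X_0,\Psi)\longrightarrow H^2(X_0,\Psi)\longrightarrow H^0(S,\mathcal H^2\Psi)
\end{equation}
is injective. For $a\in H^2(X_0,\Psi)$, the class $(\mathsf T-1)a$ vanishes on $U$, so it comes from the first group. It also vanishes in the third group. Thus $\mathsf Ta=a$. The injectivity of (\ref{inj}) and the vanishing of $H^1_Z(X_0,\Psi)$ also show that $H^1(X_t,\R)\to H^1(U,\R)$ is bijective, so $\mathsf T=1$ in degree $1$.

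By the Wang sequence, $a$ extends to $\X\setminus X_0$. The extension has a residue in $H^1(U,\R)$. The corresponding class in $H^1(X_t,\R)$ extends to a class $c$ on $\X\setminus X_0$. After subtracting a multiple of $d\arg t$, the class $c$ extends to $\X^\circ$. Subtracting $\pm\frac1{2\pi}d\arg t\cup c$ from the extension of $a$ removes its residue and does not change it on $X_t$. The Gysin sequence of $U\subset\X^\circ$ finishes the proof.
\end{proof}

After a further base change, semistable reduction [KKMS73, Chapter II] gives a projective modification $\mu:\Y\to\X$ that is an isomorphism over $\X^\circ$. Here $\Y$ is smooth and the central fibre
$$Y_0=D_0+D_1+\dots+D_p$$
of $\pi=f\circ\mu$ is reduced with simple normal crossings. The component $D_0$ is a resolution of $X_0$, and the other components are mapped into $Z$. We write $Y_t=X_t$ for $t\neq0$. The construction uses only normalisations and blow-ups centred in the central fibre. So there is a divisor $F$ supported in $Y_0$ such that $-F$ is $\mu$-ample.

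\begin{Lem}\label{top}
The restriction maps have the following properties.

(i) $H^2(\Y,\R)\to H^2(Y_t,\R)$ is onto for $t\neq0$.

(ii) $H^1(\Y,\R)\to H^1(D_0,\R)$ and $H^1(Y_0,\Oc)\to H^1(D_0,\Oc)$ are bijective.

(iii) $H^2(\Y,\R)\to\bigoplus_iH^2(D_i,\R)$ is injective.

(iv) $H^2(\Y,\Oc)\to H^2(\X^\circ,\Oc)$ is injective.
\end{Lem}

\begin{proof}
(i) By the decomposition theorem for projective morphisms [Sai88], the intersection complex of $\X$ is a direct summand of $R\mu_*\R[n+1]$. Since $Z$ has codimension at least $3$, we have $IH^2(\X,\R)=H^2(\X^\circ,\R)$. So $H^2(\Y,\R)\to H^2(\X^\circ,\R)$ is onto, and Lemma \ref{monodromy} applies.

(ii) Rationality gives $R\mu_*\Oc_\Y=\Oc_\X$ and $R\mu_*\Oc_{D_0}=\Oc_{X_0}$. Reducing the first identity modulo $t$ gives $R\mu_*\Oc_{Y_0}=\Oc_{X_0}$. By the exponential sequence, $R^1\mu_*\Z=0$ for both $\Y\to\X$ and $D_0\to X_0$. The Leray spectral sequences now give (ii). They also show that $H^2(\X,\R)=H^2(X_0,\R)$ injects into $H^2(D_0,\R)$.

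(iii) We argue as in [KM92, \S12.1]. The exponential sequence gives $R^2\mu_*\Z=R^1\mu_*\Oc_\Y^*$. So every integral class of degree $2$ on a fibre of $\mu$ is the class of a line bundle. A numerically trivial line bundle on a projective scheme has a multiple that is algebraically equivalent to zero. As numerical triviality is given by rational linear equations, a real class on the fibre that has degree zero on all curves is zero.

Every irreducible curve contracted by $\mu$ lies in some $D_i$. Hence a class in the kernel in (iii) vanishes on the fibres of $\mu$ and comes from $H^2(\X,\R)$. It vanishes on $D_0$, so it is zero.

(iv) We have $H^2(\Y,\Oc)=H^2(\X,\Oc)$. The local cohomology of $\Oc_\X$ along $Z$ vanishes in degrees at most $2$, because $\X$ is Cohen--Macaulay and $Z$ has codimension at least $3$.
\end{proof}

\subsection{Construction of the model}

Write $H=H^2(Y_t,\R)$, and let $H^{1,1}_t\subset H$ be the space of real $(1,1)$-classes of $Y_t$. By Lemma \ref{top}(i), there is a linear map $a\mapsto\zeta_a$ from $H$ to the closed real $2$-forms on $\Y$ such that $\zeta_a|_{Y_t}$ represents $a$.

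The sheaf $R^2\pi_*\Oc_\Y$ is coherent, so we may assume that
$$R^2\pi_*\Oc_\Y\simeq\bigoplus_{j=1}^r\Oc_B/(t^{N_j})\oplus\Oc_B^{\,s},\qquad N_j\geq1.$$
Represent the generators by $\bar\partial$-closed $(0,2)$-forms $\eta_1,\dots,\eta_{r+s}$ on $\Y$. For $t\neq0$, the last $s$ of them give a basis of $H^2(Y_t,\Oc)$. Choose $(0,1)$-forms $\beta_j$ and $c_a$ such that
$$\bar\partial\beta_j=t^{N_j}\eta_j\quad(j\leq r),\qquad \zeta_a^{0,2}=\sum_jp_j(t,a)\,\eta_j+\bar\partial c_a.$$
Here $c_a$ and $p_j$ are linear in $a$, and $p_j$ is holomorphic in $t\in B$. We extend $p_j(t,\cdot)$ to $H_\C=H\otimes\C$ by complex linearity and set
$$\ell(t,a)=\big(t^{-N_j}p_j(t,a)\big)_{j\leq r},\qquad \Pi(t,a)=\big(p_j(t,a)\big)_{j>r}.$$
For $t\neq0$, the map $\Pi(t,\cdot)$ is the projection $H_\C\to H^2(Y_t,\Oc)$.

Give the bundles $\Oc(D_i)$ Hermitian metrics for which the canonical sections satisfy $\prod_i|s_i|=|t|$. Define $\theta_i$ by $dd^c\log|s_i|=[D_i]-\theta_i$, so that $\sum_i\theta_i=0$. For
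$$x=(a,b,v)\in V:=H\oplus\C^r\oplus\R^p,$$
define a closed real $2$-form on $\Y$ by
$$\Theta_x=\zeta_a-2\re\,d\Big(c_a+\sum_jb_j\beta_j\Big)+\sum_{i=1}^pv_i\theta_i.$$
Its $(0,2)$-part is $\sum_{j\leq r}(p_j-t^{N_j}b_j)\eta_j+\sum_{j>r}p_j\eta_j$. Hence $\Theta_x$ has type $(1,1)$ at the points of $Y_t$ whenever $x$ lies in
$$V_t:=\{x\in V:\ \Pi(t,a)=0,\ \ p_j(t,a)=t^{N_j}b_j\ \text{for}\ j\leq r\},\qquad t\in B.$$
For $t\neq0$, these conditions say that $a\in H^{1,1}_t$ and $b=\ell(t,a)$.

\begin{Lem}\label{faithful}
If $x\in V_0$ and $\Theta_x|_{D_i}$ is $dd^c$-exact for every $i$, then $x=0$.
\end{Lem}

\begin{proof}
By Lemma \ref{top}(iii), $[\zeta_a]+\sum v_i[D_i]=0$ in $H^2(\Y,\R)$. Restriction to $Y_t$ gives $a=0$. The $D_i$ with $i\geq1$ are $\mu$-exceptional, so the negativity lemma [KM98, Lemma 3.39] gives $v=0$. Thus $\Theta_x=-d(\beta+\bar\beta)$, where $\beta=\sum b_j\beta_j$.

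We have $\bar\partial\beta=t\eta$ with $\eta=\sum b_jt^{N_j-1}\eta_j$. So $\beta$ defines a class in $H^1(Y_0,\Oc)$, whose image under the connecting map of
$$0\longrightarrow\Oc_\Y\stackrel{t}{\longrightarrow}\Oc_\Y\longrightarrow\Oc_{Y_0}\longrightarrow0$$
is $[\eta]$. On $D_0$, the form $\beta+\bar\beta-d^c\varphi$ is closed for some real function $\varphi$. Hence $[\beta|_{D_0}]$ comes from $H^1(D_0,\R)$. By Lemma \ref{top}(ii), $[\beta]$ lifts to $H^1(\Y,\Oc)$. So $[\eta]=0$, which means that $b=0$.
\end{proof}

\begin{Cor-Def}\label{m}
Let $\mathcal P$ be the closed convex cone of those $x\in V_0$ for which the Bott--Chern class of $\Theta_x|_{D_i}$ is pseudo-effective for all $i$. There is a real linear form $m$ on $H\oplus\C^r$ such that $m(a,b)>0$ for every nonzero $(a,b,v)\in\mathcal P$.

For $t\neq0$ and $a\in H^{1,1}_t$, we call $M(t,a):=m(a,\ell(t,a))$ the {\bf mass} of $a$.
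\end{Cor-Def}

\begin{proof}
If a Bott--Chern class and its negative are both pseudo-effective, pairing with a Gauduchon metric shows that the class is zero. So $\mathcal P$ contains no line, by Lemma \ref{faithful}.

Suppose that $(0,0,v)\in\mathcal P$, and put $v_0=0$. On $D_i$, the corresponding class is that of the divisor $\sum_{j\neq i}(v_j-v_i)D_j|_{D_i}$. If $v_i$ is maximal, this divisor is both anti-effective and pseudo-effective, hence zero. Since $Y_0$ is connected, $v=0$.

It follows that the image of $\mathcal P$ in $H\oplus\C^r$ is a closed convex cone containing no line. Such a cone admits a linear form that is positive on it away from the origin.
\end{proof}

\subsection{The mass of a K\"ahler form}

Fix a Hermitian metric $\gamma$ on $\Y$. Cover $Y_0$ by the interiors of finitely many closed unit polydiscs in which $\pi=z_0\cdots z_q$. Put
$$K_i=\{|s_j|\geq\varepsilon\ \text{for all}\ j\neq i\},\qquad K=\bigcup_iK_i.$$
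Take $\varepsilon>0$ so small that each $K_i\cap D_i$ has interior points in $D_i$, and that $K$ contains every point of these polydiscs at which at most one of $|z_0|,\dots,|z_q|$ is less than $1$.

\begin{Prop}\label{mass}
There is a constant $C$ such that, for all small $t\neq0$ and every K\"ahler form $\omega$ on $Y_t$, with class $a$,
$$|a|+|\ell(t,a)|+\int_{K\cap Y_t}\omega\wedge\gamma^{n-1}\leq C\,M(t,a).$$
\end{Prop}

\begin{proof}
It suffices to show that every sequence of pairs $(t,\omega)$ with $t\to0$ has a subsequence along which the estimate holds for some $C>0$. We omit the index.

By the $\partial\bar\partial$-lemma, $\omega=\Theta_{(a,\ell(t,a),0)}+dd^c\varphi$ on $Y_t$. Normalise $\varphi$ by $\sup_{K_0\cap Y_t}\varphi=0$ and put
$$v_i=-\frac{\sup_{K_i\cap Y_t}\varphi}{\log|t|},\qquad x=(a,\ell(t,a),v),\qquad \varphi'=\varphi+\sum_{i\geq1}v_i\log|s_i|.$$
Then $\omega=\Theta_x+dd^c\varphi'$. On $K_i\cap Y_t$ we have $\log|s_i|=\log|t|+O(1)$ and $\log|s_j|=O(1)$ for $j\neq i$. Therefore
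\begin{equation}\label{sup}
\sup_{K_i\cap Y_t}\varphi'=O(|x|)\qquad\text{for every }i.
\end{equation}

In each polydisc, $\varphi'+C|x||z|^2$ is plurisubharmonic on $\{z_0\cdots z_q=t\}$. Fix the other coordinates. The maximum of this function over the arguments of $z_0,\dots,z_q$ is convex in $(\log|z_j|)_{j\leq q}$, which ranges over a simplex. So it is largest at a vertex, that is, at a point of $K$. Hence $\varphi'\leq C|x|$ on all of $Y_t$.

Pass to a subsequence along which $x/|x|\to x_\infty\in V_0$. The family is locally a product near the connected manifold $D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$. The functions $\varphi'/|x|$ are uniformly quasi-plurisubharmonic and bounded above. By (\ref{sup}), they do not tend locally uniformly to $-\infty$ near $D_i^\circ$. So a subsequence converges in $L^1_{loc}$, in product charts, to a function $\varphi_i$ on $D_i^\circ$ with $\Theta_{x_\infty}+dd^c\varphi_i\geq0$. Being bounded above, $\varphi_i$ extends to $D_i$ with the same property. Thus $x_\infty\in\mathcal P\setminus\{0\}$.

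By the choice of $m$, the ratio $M(t,a)/|x|$ has a positive limit. Finally, integrating by parts against a cut-off function and using the $L^1_{loc}$ bound gives $\int_{K\cap Y_t}\omega\wedge\gamma^{n-1}=O(|x|)$.
\end{proof}

\subsection{Holomorphic $2$-forms}

Let $\sigma_1,\dots,\sigma_s$ be a basis of the free sheaf $\pi_*\Omega^2_{\Y/B}(\log Y_0)$. It restricts to a basis of $H^0(Y_t,\Omega^2)$ for $t\neq0$, and to a linearly independent family on $Y_0$. For $\sigma=\sum\lambda_k\sigma_k|_{Y_t}$, put $\|\sigma\|=|\lambda|$. We also write $\sigma$ for the class of this form in $H_\C$.

The function $\ell$ may have a pole at $t=0$. The next lemma shows that its derivative is nevertheless bounded on holomorphic $2$-forms.

\begin{Lem}\label{transversal}
For small $t\neq0$ and $\sigma\in H^0(Y_t,\Omega^2)$,
$$(\partial_t\Pi)(t,\sigma)=0\qquad\text{and}\qquad|(\partial_t\ell)(t,\sigma)|\leq C\|\sigma\|.$$
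\end{Lem}

\begin{proof}
We use the following facts from [Ste76, \S2], which need only that $\pi$ be proper and semistable. The sheaf $R^2\pi_*\Omega^\bullet_{\Y/B}(\log Y_0)$ is locally free. Its Gauss--Manin connection is logarithmic, with a nilpotent residue $\mathsf R$, and the monodromy is conjugate to $\exp(-2\pi i\mathsf R)$.

Here the monodromy is trivial, so $\mathsf R=0$. The horizontal sections $[\zeta_a]$ therefore identify this sheaf with $H_\C\otimes\Oc_B$. Each $\sigma_k$ is relatively closed, because the fibres over $B^\star$ are K\"ahler. Its class is thus a holomorphic map $u_k:B\to H_\C$.

Now restrict to $\X^\circ$, where $f$ is a submersion. The Gauss--Manin connection on $\mathbb H^2(\X^\circ,\Omega^\bullet_{\X^\circ/B})$ is the connecting map of
$$0\longrightarrow dt\wedge\Omega^{\bullet-1}_{\X^\circ/B}\longrightarrow\Omega^\bullet_{\X^\circ}\longrightarrow\Omega^\bullet_{\X^\circ/B}\longrightarrow0$$
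(see [KO68]). It takes classes coming from $\Omega^{\geq2}_{\X^\circ/B}$ to classes coming from $\Omega^{\geq1}_{\X^\circ/B}$; properness plays no part in this. So both $u_k$ and $u_k'$ have zero image in $H^2(\X^\circ,\Oc)$. By Lemma \ref{top}(iv), they have zero image in $H^2(\Y,\Oc)$.

This means that $\Pi(t,u_k(t))=\Pi(t,u_k'(t))=0$, and that $\ell(t,u_k(t))$ and $\ell(t,u_k'(t))$ are holomorphic at $0$. The lemma follows from
$$(\partial_t\ell)(t,u_k(t))=\frac{d}{dt}\big[\ell(t,u_k(t))\big]-\ell(t,u_k'(t))$$
and from the same identity for $\Pi$.
\end{proof}

\begin{Lem}\label{HR}
For small $t\neq0$, every K\"ahler class $a$ on $Y_t$ and every $\sigma\in H^0(Y_t,\Omega^2)$ satisfy
$$\|\sigma\|^2\leq C\,M(t,a)^2\;\frac{\sigma\cdot\bar\sigma\cdot a^{n-2}}{a^n}.$$
\end{Lem}

\begin{proof}
By Yau's theorem [Yau78], $a$ contains a K\"ahler form $\omega$ such that $\omega^n$ is a constant multiple of $\gamma^n|_{Y_t}$. The volumes $\int_{Y_t}\gamma^n$ are bounded, so $\omega^n\geq c\,a^n\gamma^n$ with $c>0$ independent of $t$ and $a$. Put $h=\operatorname{tr}_\gamma\omega$. Pointwise,
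$$\sigma\wedge\bar\sigma\wedge\omega^{n-2}=c_n|\sigma|^2_\omega\,\omega^n\geq c_n|\sigma|_\gamma^2\,h^{-2}\omega^n.$$
The $\sigma_k$ are linearly independent on $K\cap Y_0$. By continuity and H\"older's inequality,
$$c'\|\sigma\|^{2/3}\leq\int_{K\cap Y_t}|\sigma|_\gamma^{2/3}\gamma^n\leq\Big(\int_{K\cap Y_t}|\sigma|_\gamma^2h^{-2}\gamma^n\Big)^{1/3}\Big(\int_{K\cap Y_t}h\,\gamma^n\Big)^{2/3}.$$
Proposition \ref{mass} bounds the last integral by a constant times $M(t,a)$.
\end{proof}

\section{K\"ahler classes and degenerations}\label{kahler}

\subsection{Brief review of the K\"ahler cone in a family}

We need two results of Demailly and P\u aun [DP04, Theorems 0.9 and 4.2, and \S5].

\vspace{1ex}
(a) A nef class on a compact K\"ahler manifold is K\"ahler if its top self-intersection on every positive-dimensional irreducible subvariety is positive.

(b) Every point in the base of a one-parameter holomorphic family of compact K\"ahler manifolds has a neighbourhood with a countable subset $E$ such that the following holds along piecewise smooth paths avoiding $E$. Flat transport preserves the set of classes of effective cycles, and transport by the $(1,1)$-part $\nabla^{1,1}$ of the Gauss--Manin connection preserves the K\"ahler cone.
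\vspace{1ex}

Covering $B^\star$ by countably many such neighbourhoods, we get one countable set $E\subset B^\star$. A nonzero effective $q$-cycle $W$ in $Y_t$, with $q\geq1$, defines a polynomial $P(a)=\int_Wa^q$ on $H$. By (b), the set $\mathcal Z$ of all these polynomials is the same for every $t\notin E$. We use the same letter $P$ for the associated symmetric multilinear form.

Fix $t_0\notin E$ and a K\"ahler class $a_0$ on $Y_{t_0}$. Since $P(a_0)$ is $q!$ times the volume of a cycle in the fixed K\"ahler manifold $Y_{t_0}$,
\begin{equation}\label{norm}
\|P\|\leq C\,P(a_0)\qquad\text{for all }P\in\mathcal Z.
\end{equation}

\begin{Lem}\label{path}
Let $t(\lambda)$, $0\leq\lambda\leq1$, be a piecewise smooth path in $B^\star\setminus E$. Let $a(\lambda)\in H^{1,1}_{t(\lambda)}$ be continuous, with $P(a(\lambda))>0$ for all $P\in\mathcal Z$. If $a(0)$ is K\"ahler, so is every $a(\lambda)$.
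\end{Lem}

\begin{proof}
The set of $\lambda$ for which $a(\lambda)$ is K\"ahler is open. At a point of its closure, $a(\lambda)$ is nef by (b) and the continuity of parallel transport. It is then K\"ahler by (a).
\end{proof}

Let $\mathcal A\subset B^\star\times H$ be the closure of the set of pairs $(t,a)$ such that
$$t\notin E,\qquad a\ \text{is K\"ahler on}\ Y_t,\qquad P(a)\geq P(a_0)\ \text{for all}\ P\in\mathcal Z.$$
The derivative of a $\nabla^{1,1}$-parallel section has type $(2,0)+(0,2)$, so every $P$ is constant along such a section. Transporting $a_0$ along paths that avoid $E$, except possibly at their endpoints, shows that all fibres $\mathcal A_t$ are nonempty. By continuity, Lemma \ref{HR} and the bound $|a|+|\ell(t,a)|\leq CM(t,a)$ hold on $\mathcal A$.

\subsection{A superharmonic function}

\begin{Lem}\label{section}
Let $(t_1,a)\in\mathcal A$. There is a $C^2$ section $\tau\mapsto\alpha(\tau)\in\mathcal A_{t_1+\tau}$, defined for small $\tau\in\C$, such that
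\begin{equation}\label{jet}
\alpha(\tau)=a+2\re\,(\tau\bar\sigma+\tau^2\xi_2)+O(|\tau|^3),
\end{equation}
with $\sigma\in H^{2,0}(Y_{t_1})$ and $\xi_2\in H^{0,2}(Y_{t_1})$.
\end{Lem}

\begin{proof}
Expand $\Pi(t_1+\tau,\cdot)=\Pi_0+\tau\Pi_1+\tau^2\Pi_2+\cdots$. The map $\Pi_0$ is bijective on $H^{0,2}(Y_{t_1})$, and it vanishes on $a$ and on $H^{2,0}(Y_{t_1})$. So for small $\tau$ the equation
$$\Pi(t_1+\tau,\ a+\xi+\bar\xi)=0$$
has a unique solution $\xi=\xi(\tau)\in H^{0,2}(Y_{t_1})$, which is real-analytic in $\tau$ and vanishes at $\tau=0$. Lemma \ref{transversal} gives $\Pi_1\bar\xi=0$. The equation therefore reads
$$\Pi_0\xi+\tau\Pi_1(a+\xi)+\tau^2\Pi_2a=O(|\tau|^3),$$
and so $\xi=\tau\bar\sigma+\tau^2\xi_2+O(|\tau|^3)$ for suitable $\sigma$ and $\xi_2$.

Put $\tilde\alpha(\tau)=a+\xi+\bar\xi\in H^{1,1}_{t_1+\tau}$. If $P\in\mathcal Z$ has degree $q$, a comparison of types gives
\begin{equation}\label{expand}
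P(\tilde\alpha(\tau))=P(a)+q(q-1)|\tau|^2P(\sigma,\bar\sigma,a,\dots,a)+O(|\tau|^3\|P\|).
\end{equation}
The middle term is absent for $q=1$. It is nonnegative for $q\geq2$, because $\sigma\wedge\bar\sigma\wedge\omega^{q-2}$ is a positive form when $\omega$ is K\"ahler. Both the type relations and this inequality are clear when $t_1\notin E$ and $a$ is K\"ahler, and they extend to $\mathcal A$ by continuity.

By (\ref{norm}) and (\ref{expand}), $P(\tilde\alpha(\tau))\geq(1-C'|\tau|^3)P(a_0)$, with $C'$ independent of $P$. Hence $\alpha(\tau)=(1+2C'|\tau|^3)\,\tilde\alpha(\tau)$ satisfies $P(\alpha(\tau))\geq P(a_0)$ for all $P$ when $\tau$ is small.

Again by (\ref{norm}), all the $P\in\mathcal Z$ are positive on one neighbourhood of $(t_1,a)$ in the bundle $\bigcup_tH^{1,1}_t$. We take this neighbourhood to be the product of a disc and a ball. It contains a K\"ahler class over a point outside $E$. Any two points of the disc outside $E$ are joined by a polygonal path avoiding $E$. So Lemma \ref{path} shows that $\alpha(\tau)$ is K\"ahler whenever $t_1+\tau\notin E$. By continuity, $\alpha(\tau)\in\mathcal A_{t_1+\tau}$ for all small $\tau$.
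\end{proof}

For $(t,a)\in\mathcal A$, put
$$g(t,a)=\frac{M(t,a)}{(a^n)^{1/(2n)}},\qquad u(t)=\inf_{a\in\mathcal A_t}g(t,a).$$
We have $a_0^n\leq a^n\leq C|a|^n\leq C'M(t,a)^n$. Consequently
\begin{equation}\label{coercive}
|a|+|\ell(t,a)|\leq C\,g(t,a)^2\qquad\text{on }\mathcal A.
\end{equation}
So the infimum is attained, and $u$ is finite, positive and lower semicontinuous.

\begin{Prop}\label{super}
For a suitable constant $C_1>0$, the function $w=u^{1/2}e^{-C_1|t|^2}$ is superharmonic on a punctured neighbourhood of $0$.
\end{Prop}

\begin{proof}
Fix $t_1$, choose $a$ with $u(t_1)=g(t_1,a)$, and let $\alpha(\tau)$ be given by Lemma \ref{section}. Put
$$\kappa^2=\frac{\sigma\cdot\bar\sigma\cdot a^{n-2}}{a^n},\qquad\kappa\geq0.$$
By (\ref{jet}), at $\tau=0$ we have $\partial_{\bar\tau}\alpha=\sigma$ and $\partial_\tau\partial_{\bar\tau}\alpha=0$. As $\ell$ is holomorphic in $t$,
$$\partial_\tau\partial_{\bar\tau}\,\ell(t_1+\tau,\alpha(\tau))\big|_{\tau=0}=(\partial_t\ell)(t_1,\sigma).$$
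The linear form $m$ does not depend on $t$. So Lemmas \ref{transversal} and \ref{HR} give
$$\big|\partial_\tau\partial_{\bar\tau}M(t_1+\tau,\alpha(\tau))\big|\leq C\kappa\,M(t_1,a)\qquad\text{at }\tau=0,$$
where $C$ is independent of $t_1$ and $a$. On the other hand, by (\ref{expand}),
$$\alpha(\tau)^n=a^n\big(1+n(n-1)\kappa^2|\tau|^2+O(|\tau|^3)\big).$$
Hence $g_1(t)=g(t,\alpha(t-t_1))$ satisfies, at $t=t_1$,
$$\Delta g_1\leq4\Big(C\kappa-\frac{n-1}{2}\kappa^2\Big)g_1\leq C_1g_1,$$
with $C_1>0$ independent of $t_1$.

The function $w_1=g_1^{1/2}e^{-C_1|t|^2}$ is at least $w$ near $t_1$ and equals $w$ at $t_1$. Writing $G=\nabla\log g_1$, we find at $t_1$
$$\frac{\Delta w_1}{w_1}=\frac{\Delta g_1}{2g_1}-\frac{|G|^2}{2}-4C_1+\Big|\frac G2-2C_1t_1\Big|^2\leq\frac{C_1}2-4C_1+8C_1^2|t_1|^2.$$
This is negative when $|t_1|$ is small. So in that region $w$ minus a harmonic function has no local minimum. As $w$ is lower semicontinuous, it is superharmonic.
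\end{proof}

The next statement contains Theorem \ref{ray}.

\begin{The}\label{bounded}
There are $\vartheta\in\R$ and a continuous path
$$x(\rho)=(a(\rho),b(\rho),0)\in V_{\rho e^{i\vartheta}},\qquad0\leq\rho\leq\rho_0,$$
such that, for $\rho>0$, the class $a(\rho)$ is K\"ahler and $a(\rho)^n\geq a_0^n/2$.
\end{The}

\begin{proof}
The mean of $w$ over the circle $|t|=\rho$ is concave in $\log\rho$, so it is $O(|\log\rho|)$. Since $w>0$, Fatou's lemma gives
$$\liminf_{\rho\to0}\frac{w(\rho e^{i\vartheta})}{|\log\rho|}<\infty$$
for almost every $\vartheta$. Choose such a $\vartheta$ whose ray avoids $E$. By (\ref{coercive}), there are $\rho_k\to0$ and vectors $x_k=(a_k,b_k,0)\in V_{\rho_ke^{i\vartheta}}$, $k\geq1$, such that
$$a_k\in\mathcal A_{\rho_ke^{i\vartheta}},\qquad|x_k|\leq C|\log\rho_k|^4.$$
The classes $a_k$ are K\"ahler, by the last paragraph of the proof of Lemma \ref{section}.

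The space $V_{\rho e^{i\vartheta}}\cap\{v=0\}$ is the kernel of a matrix that is real-analytic in $\rho$ near $0$. So for small $\rho>0$ these spaces form a path in a Grassmannian that extends real-analytically to $\rho=0$, and its limit is contained in $V_0$. The corresponding orthogonal projections $Q_\rho$ are Lipschitz in $\rho$.

Put $x(\rho)=Q_\rho x_k$ for $0\leq\rho\leq\rho_k$. Then $|x(\rho)-x_k|\leq C\rho_k|x_k|$. By (\ref{norm}), for every $P\in\mathcal Z$,
$$P(a(\rho))\geq P(a_k)-C\rho_k|\log\rho_k|^{4n}P(a_0)\geq\tfrac12P(a_0),$$
provided that $k$ is large. Fix such a $k$ and apply Lemma \ref{path} along the ray.
\end{proof}

\subsection{The volume of the limiting class}

We first recall an inequality of Demailly [Dem10]: if a smooth closed $(1,1)$-form $\chi$ represents a K\"ahler class, then
\begin{equation}\label{dem}
\int\chi^n\leq\int\chi^n_+.
\end{equation}
Here is a short proof. Take a smooth volume form $\nu>\chi^n_+$, and solve $(\chi+dd^c\varphi)^n=e^\varphi\nu$ with $\chi+dd^c\varphi>0$ by the Aubin--Yau theorem. At a maximum of $\varphi$ we have $e^\varphi\nu\leq\chi_+^n$. Hence $\varphi<0$ everywhere, and $\int\chi^n\leq\int\nu$.

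\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $x(\rho)$ be given by Theorem \ref{bounded}, and put $\epsilon_0=a_0^n/2$. We first ensure that the exceptional components take up none of the volume.

Since $-F$ is $\mu$-ample, $\Oc(F)$ has a metric whose curvature form $\theta_F$ is negative on the nonzero vectors of $\ker d\mu$. Such a metric is obtained by gluing local Fubini--Study weights with a partition of unity on $\X$. For $i\geq1$, the differential of $\mu|_{D_i}$ has a nonzero kernel at every point. So, for a large constant $A$, the form $\Theta_{x(0)}+A\theta_F$ has a negative eigenvalue at every point of each such $D_i$. Set
$$\theta=(\Theta_{x(0)}+A\theta_F)|_{D_0}.$$

Suppose first that $\varphi$ has compact support in $D_0^\circ$. Extend it to a smooth function on $\Y$ that vanishes near the $D_i$ with $i\geq1$. As $F$ is supported in $Y_0$, the form
$$\chi_\rho=\Theta_{x(\rho)}+A\theta_F+dd^c\varphi$$
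represents the K\"ahler class $a(\rho)$ on $Y_t$, where $t=\rho e^{i\vartheta}$. By (\ref{dem}), $\int_{Y_t}(\chi_\rho)^n_+\geq\epsilon_0$.

As $\rho\to0$, the fibres $Y_t$ converge smoothly to $Y_0$ away from $\operatorname{Sing}Y_0$. Their volume in a small neighbourhood of $\operatorname{Sing}Y_0$ is uniformly small, because $[Y_t]\to[Y_0]$ as currents. The forms $\chi_\rho$ converge uniformly. Therefore
$$\epsilon_0\leq\sum_i\int_{D_i}(\chi_0)^n_+=\int_{D_0}(\theta+dd^c\varphi)^n_+.$$

Now let $\varphi$ be any smooth real function on $D_0$. Put $\psi=\sum_{i\geq1}\log|s_i|$ and $\varphi_R=h(\psi/R)\,\varphi$, where $h$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Then $\varphi_R$ has compact support in $D_0^\circ$. The form $dd^c\psi$ is bounded on $D_0^\circ$, so
$$\theta+dd^c\varphi_R\leq C\big(\gamma+R^{-2}\,\mathbf 1_{\{\psi\geq-2R\}}\,d\psi\wedge d^c\psi\big).$$
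The form $d\psi\wedge d^c\psi$ has rank at most one, and $\int_{\{\psi\geq-2R\}}|d\psi|^2\gamma^n=O(R)$. So the integral of $(\theta+dd^c\varphi_R)^n_+$ over $\{\psi\leq-R\}$ tends to $0$ as $R\to\infty$. Elsewhere $\varphi_R=\varphi$, and (i) follows.
\end{proof}

The passage from (i) to (ii) is a separation argument in the manner of Lamari [Lam99]. For K\"ahler manifolds it is carried out in [LMMQ26, Proposition 5.3], using [Tos26, Proposition 2.3]. We give the details because $D_0$ need not be K\"ahler.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
All integrals are over $D_0$. For a Hermitian metric $\omega$ on $D_0$, put $\xi_\omega=(\nu/\omega^n)^{1/n}\omega$. If $\omega$ is Gauduchon, the linear equation
$$(\theta+dd^c\varphi)\wedge\omega^{n-1}=c\,\xi_\omega\wedge\omega^{n-1}$$
has a smooth solution $\varphi$ for the constant $c$ that makes the two integrals equal. The arithmetic-geometric mean inequality gives $(\theta+dd^c\varphi)^n_+\leq\max(c,0)^n\nu$. So $c\geq1$ by (i), that is,
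\begin{equation}\label{gaud}
\int(\xi_\omega-\theta)\wedge\omega^{n-1}\leq0\qquad\text{for every Gauduchon metric }\omega.
\end{equation}

Let $\mathcal B$ be the weak closure of the convex set of smooth forms $\xi>0$ with $\xi^n\geq\nu$. Every $T\in\mathcal B$ satisfies $T\wedge\omega^{n-1}\geq\xi_\omega\wedge\omega^{n-1}$ for all Hermitian metrics $\omega$. Taking absolutely continuous parts and a countable dense set of metrics, we get $T_{ac}^n\geq\nu$. It remains to show that $\mathcal B$ meets the closed affine space of currents $\theta+dd^c\varphi$.

Suppose that it does not, and fix a Gauduchon metric $\omega_0$. The set
$$\mathcal B_0=\Big\{T\in\mathcal B:\ \int(T-\theta)\wedge\omega_0^{n-1}\leq0\Big\}$$
is convex and compact, and it is nonempty by (\ref{gaud}). The Hahn--Banach theorem gives a smooth real $(n-1,n-1)$-form $\Omega$ such that $dd^c\Omega=0$ and $\int(T-\theta)\wedge\Omega>0$ on $\mathcal B_0$. Hence the convex set
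$$\Big\{\Big(\int(T-\theta)\wedge\Omega,\ \int(T-\theta)\wedge\omega_0^{n-1}\Big):\ T\in\mathcal B\Big\}+[0,\infty)^2$$
does not contain the origin. It is closed, since an upper bound on the second coordinate bounds the mass of $T$.

So some linear combination $\Omega'$ of $\Omega$ and $\omega_0^{n-1}$ satisfies $\int(T-\theta)\wedge\Omega'\geq1$ on $\mathcal B$. As $\mathcal B$ is stable under the addition of smooth semipositive forms, $\Omega'\geq0$. For $\delta>0$, we can therefore write $\Omega'+\delta\omega_0^{n-1}=\omega^{n-1}$ with $\omega$ a Gauduchon metric. Then
$$\int(\xi_\omega-\theta)\wedge\omega^{n-1}\geq1-\delta\int\theta\wedge\omega_0^{n-1},$$
which contradicts (\ref{gaud}) when $\delta$ is small.
\end{proof}

\vspace{2ex}
\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Bar15] D. Barlet --- {\it Two Semi-Continuity Results for the Algebraic Dimension of Compact Complex Manifolds} --- J. Math. Sci. Univ. Tokyo {\bf 22} (2015).

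[Bou02] S. Boucksom --- {\it On the Volume of a Line Bundle} --- Internat. J. Math. {\bf 13} (2002).

[BGL25] S. Boucksom, V. Guedj, C. H. Lu --- {\it Volumes of Bott--Chern Classes} --- Peking Math. J. (2025), arXiv:2406.01090.

[Dem10] J.-P. Demailly --- {\it Holomorphic Morse Inequalities and Asymptotic Cohomology: a Tribute to Bernhard Riemann} --- Milan J. Math. {\bf 78} (2010).

[DP04] J.-P. Demailly, M. P\u aun --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004).

[Dim04] A. Dimca --- {\it Sheaves in Topology} --- Springer (2004).

[Elk78] R. Elkik --- {\it Singularit\'es rationnelles et d\'eformations} --- Invent. Math. {\bf 47} (1978).

[GL22] V. Guedj, C. H. Lu --- {\it Quasi-Plurisubharmonic Envelopes 2: Bounds on Monge--Amp\`ere Volumes} --- Algebr. Geom. {\bf 9} (2022).

[KO68] N. Katz, T. Oda --- {\it On the Differentiation of De Rham Cohomology Classes with Respect to Parameters} --- J. Math. Kyoto Univ. {\bf 8} (1968).

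[KKMS73] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat --- {\it Toroidal Embeddings I} --- Lecture Notes in Math. {\bf 339}, Springer (1973).

[Kol22] J. Koll\'ar --- {\it Moishezon Morphisms} --- Pure Appl. Math. Q. {\bf 18} (2022).

[KM92] J. Koll\'ar, S. Mori --- {\it Classification of Three-Dimensional Flips} --- J. Amer. Math. Soc. {\bf 5} (1992).

[KM98] J. Koll\'ar, S. Mori --- {\it Birational Geometry of Algebraic Varieties} --- Cambridge University Press (1998).

[Lam99] A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999).

[Li24] M.-L. Li --- {\it Holomorphic Limits of K\"ahler Manifolds} --- arXiv:2409.19957.

[Li26] M.-L. Li --- {\it Smooth Limits of Compact K\"ahler Manifolds with Vanishing First Chern Class, I} --- arXiv:2611.11925.

[LMMQ26] B. Liu, X. Ma, G. Marinescu, X. Qin --- {\it Strong Transcendental Holomorphic Morse Inequality on Compact K\"ahler Manifolds} --- arXiv:2612.11167.

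[LS26] K. Liu, Y. Shen --- {\it Families of Compact Complex Manifolds with a K\"ahler Fibre} --- arXiv:2612.03350.

[Loo81] E. Looijenga --- {\it Rational Surfaces with an Anti-Canonical Cycle} --- Ann. of Math. {\bf 114} (1981).

[Pop13] D. Popovici --- {\it Deformation Limits of Projective Manifolds: Hodge Numbers and Strongly Gauduchon Metrics} --- Invent. Math. {\bf 194} (2013).

[Pop19] D. Popovici --- {\it Adiabatic Limit and Deformations of Complex Structures} --- arXiv preprint (2019).

[Sai88] M. Saito --- {\it Modules de Hodge polarisables} --- Publ. Res. Inst. Math. Sci. {\bf 24} (1988).

[Ste76] J. Steenbrink --- {\it Limits of Hodge Structures} --- Invent. Math. {\bf 31} (1976).

[Ste83] J. Steenbrink --- {\it Mixed Hodge Structures Associated with Isolated Singularities} --- Proc. Sympos. Pure Math. {\bf 40}, Part 2 (1983).

[Tos26] V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv:2608.30153.

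[XZ26] M. Xia, K. Zhang --- {\it A Counterexample to the Bounded Mass Property} --- arXiv:2608.21053.

[Yau78] S.-T. Yau --- {\it On the Ricci Curvature of a Compact K\"ahler Manifold and the Complex Monge--Amp\`ere Equation, I} --- Comm. Pure Appl. Math. {\bf 31} (1978).

}
\end{document}
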